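\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theo}{Theorem}[section]
\newtheorem{pro}[theo]{Proposition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\rn}{\mathbb{R}^{n+1}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cW}{\mathcal{W}}
\DeclareMathOperator{\dv}{div}

\title{Entropy bounds and no local collapsing for embedded mean curvature flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

In \cite{E}, Ecker adapted Perelman's entropy \cite{P} to a bounded region $\Omega\subset\rn$ with a function $\beta$ on its boundary by setting
\begin{equation*}
\cW_\beta(\Omega,f,\tau)=\int_\Omega\left(\tau|\nabla f|^2+f-(n+1)\right)u\,dx+2\tau\int_{\partial\Omega}\beta u\,dS,
\end{equation*}
where $u=(4\pi\tau)^{-\frac{n+1}{2}}e^{-f}$, and
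\begin{equation*}
\mu_\beta(\Omega,\tau)=\inf\left\{\cW_\beta(\Omega,f,\tau),\ \int_\Omega u\,dx=1\right\}.
\end{equation*}
Throughout this paper, $(M_t)_{t\in[0,T)}$ is a smooth mean curvature flow of compact embedded hypersurfaces $M_t=\partial\Omega_t$, where $\Omega_t$ is bounded. The mean curvature $H$ is taken with respect to the outer normal $\nu$, and $H_\pm=\max(\pm H,0)$.

Ecker found that the rate of change of $\cW_H$ contains Hamilton's Harnack expression as a boundary term. He conjectured that this term is non-negative when $H>0$ and $\tau=a-t$ with $a\ge T$. From the conjecture he derived the monotonicity of $\mu_H(\Omega_t,a-t)$, a lower bound for the entropy, and the following no local collapsing property.

\medskip
\noindent{\bf (V)} {\sl For every $c_1$ there is a $\kappa>0$ such that $V(\Omega_t\cap B_r(x_0))\ge\kappa r^{n+1}$ whenever $t<T$, $r\le\sqrt T$, $V(\Omega_t\cap B_{r/2}(x_0))>0$ and}
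\begin{equation}\label{eq:c1}
\frac{V(\Omega_t\cap B_r(x_0))+r^2\int_{M_t\cap B_r(x_0)}|H|\,dS}{V(\Omega_t\cap B_{r/2}(x_0))}\le c_1.
\end{equation}

Lott \cite{L} gave a version of Ecker's formula in a Ricci flow background. Recently, Chen and Wang \cite{CW} showed that $\cW_H$ can decrease, on a round sphere when $a<T$ and on a pair of spheres when $a=T$. For $H>0$, noncollapsing has been obtained without entropy by White \cite{W2}, Sheng and Wang \cite{SW} and Andrews \cite{A}. For general embedded surfaces in $\R^3$, Bamler and Kleiner \cite{BK} proved that all blow-up limits have multiplicity one, and that none of them is a non-trivial minimal surface.

Our main result gives the entropy bound and property (V) for every embedded flow of surfaces. It assumes neither a Harnack inequality nor a sign for $H$, it holds at all scales, and it involves only the positive part of $H$.

\begin{theo}\label{th:main}
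Let $n=2$. There are positive constants $C$, $c_0$ and $\kappa_0$ depending only on $\Omega_0$ and $T$ such that the following hold for all $t\in[0,T)$.

\noindent{\rm (1)} Every Lipschitz function $\varphi$ on $\bar\Omega_t$ satisfies
\begin{equation}\label{eq:sob}
\left(\int_{\Omega_t}\varphi^6\,dx\right)^{1/3}\le C\left(\int_{\Omega_t}|\nabla\varphi|^2\,dx+\int_{M_t}H_+\varphi^2\,dS\right).
\end{equation}
{\rm (2)} $\mu_{H_+}(\Omega_t,\tau)\ge-c_0$ for all $\tau>0$.

\noindent{\rm (3)} If $r>0$, $V(\Omega_t\cap B_{r/2}(x_0))>0$ and \eqref{eq:c1} holds with $H_+$ in place of $|H|$, then
\begin{equation*}
V(\Omega_t\cap B_{r/2}(x_0))\ge\kappa_0\,c_1^{-3/2}\,r^3.
\end{equation*}
\end{theo}

The power of $c_1$ is optimal, as one sees by letting $r\to\infty$. Also, no fraction of the negative part of $H$ can be retained: for every $\epsilon>0$, statement (2) is false for $\beta=H_+-\epsilon H_-$ (see Appendix A). Inequality \eqref{eq:sob} is a counterpart of the uniform Sobolev inequality along Ricci flow \cite{Z}.

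The proof relies on the theorem of Bamler and Kleiner. That theorem gives smoothness of limit flows at almost every time, whereas \eqref{eq:sob} concerns one prescribed time, at which a limit flow may have cut its enclosed region into pieces. The additional ingredient is a lower volume bound for each piece which is mean concave away from the singular set.

In higher dimensions we do not prove (V). We show that it is equivalent to a case of the multiplicity one problem for blow-up limits, which to our knowledge is open for $n\ge3$.

\begin{theo}\label{th:mult}
Let $n\ge1$. Property {\rm (V)} holds both for $\Omega_t$ and for $\rn\setminus\bar\Omega_t$ if and only if no blow-up limit of $(M_t)$ is, at negative times, a static hyperplane of positive even multiplicity.
\end{theo}

Finally, we return to monotonicity itself. For curves we find expressions for the rate of change of the entropy which contain no derivatives of the curvature. They lead to the following result.

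\begin{theo}\label{th:curves}
Let $n=1$, let $M_0$ be connected, let $T$ be the extinction time and put $\mu(t)=\mu_H(\Omega_t,a-t)$ for some $a\ge T$. There are absolute constants $\epsilon_0,C_0>0$ with the following properties.

\noindent{\rm (1)} If $M_0$ is convex, then $\mu$ is strictly increasing on every time interval on which the least width of $\Omega_t$ is at most $\epsilon_0\sqrt{a-t}$. In particular, $\mu$ is strictly increasing on $[0,T)$ if $a\ge C_0T$.

\noindent{\rm (2)} For every $M_0$ and every $a\ge T$, the function $\mu$ is non-decreasing on some interval $[t_0,T)$.
\end{theo}

We have not been able to decide whether $C_0=1$ is admissible.

Section 2 contains the volume bound for mean concave pieces of limit flows. Theorems \ref{th:main}, \ref{th:mult} and \ref{th:curves} are proved in Sections 3, 4 and 5 respectively. Section 5 can be read on its own. The example showing the necessity of $H_+$ is in Appendix A.

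\section{Mean concave regions bounded by limit flows}

Put $d=2\,{\rm diam}\,\Omega_0$ and consider the rescaled flows
\begin{equation*}
M^j_s=r_j^{-1}\left(M_{t_j+r_j^2s}-x_j\right),\qquad s\le0,
\end{equation*}
with $t_j\in[T/2,T)$ and $0<r_j\le d$. The rescaled regions are denoted by $\Omega^j_s$. Let $\cL$ be the class of all Brakke flows on $(-T/(2d^2),0)$ which are limits of such sequences. We identify flows which agree at almost every time. When $r_j\to0$ we take the limit on $(-\infty,0)$ and call it a \emph{blow-up limit}.

For $\cM=(\sigma_s)\in\cL$, the quantity
\begin{equation*}
\Theta(x,r)=\int(4\pi r^2)^{-n/2}e^{-|y-x|^2/4r^2}\,d\sigma_{-r^2}(y)
\end{equation*}
is non-decreasing in $r$ by Huisken's formula \cite{H}. We set $\Theta(x)=\lim_{r\to0}\Theta(x,r)$ and $K=\{\Theta>0\}$. For a rescaled smooth flow, $K=M^j_0$. We use the following standard facts (see \cite{I}, \cite{W1} and \cite{W4}).

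\medskip
\noindent(L1) Area ratios are uniformly bounded. The class $\cL$ is sequentially compact and invariant under spatial translations and parabolic magnifications. A limit of magnifications by factors tending to infinity is a blow-up limit.

\noindent(L2) $\Theta\ge1$ on $K$, and $\Theta$ is upper semicontinuous jointly in the point and the flow. Hence $K$ is closed, and if $\cM_j\to\cM$ then a compact set disjoint from $K$ is disjoint from $K_j$ for large $j$.

\noindent(L3) If $\Theta(x)=1$, then near $x$ the set $K$ is a smooth hypersurface on which $\Theta=1$. If $\cM_j\to\cM$, then $K_j\to K$ smoothly and with a single sheet near $x$.

\noindent(L4) A blow-up limit for which $\Theta(x,\cdot)$ is constant shrinks homothetically about $x$. If this happens at two points, the flow is invariant under translations along the line joining them.

\medskip
The area bounds give $\int_{B_R}\Theta(x,r)\,dx\le C(R)r$, so $V(K)=0$. For $n=2$ we need two deeper results.

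\medskip
\noindent(L5) At almost every time, a blow-up limit is a smooth properly embedded surface of multiplicity one \cite[Theorem 1.2]{BK}.

\noindent(L6) A smooth properly embedded self-shrinker in $\R^3$ whose Gaussian area equals that of the round cylinder is a round cylinder \cite[Corollary 1.2]{BW}.

\medskip
We begin with a form of the dimension reduction argument in \cite{W1}.

\begin{pro}\label{pro:baire}
Let $\cM\in\cL$ and let $N\subset K$ be non-empty and locally closed. There is a point $p\in N$ with the following properties.

\noindent{\rm (1)} Let $q_j\in N$, $q_j\to p$ and $\rho_j\to0$. Suppose the magnifications of $\cM$ about $q_j$ by $\rho_j^{-1}$ converge. Then the limit has Gaussian ratios identically equal to $\Theta(p)$ at every limit point of the sets $\rho_j^{-1}(N-q_j)$.

\noindent{\rm (2)} Suppose that $n=2$, that $\Theta>1$ on $N$ and that $N$ has no isolated points. Then there is a $\rho>0$ such that for all $q\in N\cap B_\rho(p)$ and $r\le\rho$, the set $K\cap B_r(q)$ lies within distance $r/100$ of a line through $q$.
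\end{pro}

\noindent{\bf Proof.} By Baire's theorem, the upper semicontinuous function $\Theta|_N$ has a point of continuity $p$. If $q'_j\in N$ tends to $p$, then for fixed $r$, small fixed $r'$ and large $j$,
\begin{equation*}
\Theta(q_j')\le\Theta(q_j',r\rho_j)\le\Theta(q_j',r').
\end{equation*}
Letting $j\to\infty$ and then $r'\to0$ gives (1).

For (2), first take $q_j=p$ and $\rho_j=|p_j-p|$, where $p_j\in N\setminus\{p\}$ tends to $p$. By (1), (L4) and (L5), the limit is the product of a line with a smooth embedded homothetically shrinking curve of multiplicity one. Such a curve is a line or a circle \cite{AL}. Since $\Theta(p)>1$, it is a circle, and $\Theta(p)$ is the Gaussian area of the cylinder. By (L5) and (L6), \emph{every} limit in (1) is now a shrinking cylinder whose axis contains the origin. For such a flow the set $K$ is the axis. Hence (L2) excludes any sequence of counterexamples to (2) with $\rho\to0$.\qed

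\medskip
For the rest of this section let $n=2$. Write ${\rm tr}_2$ for the sum of the two smallest eigenvalues of a symmetric matrix. This is the minimum of its traces over all planes, so it is superadditive. We say that a set $Z$ \emph{satisfies the maximum principle} at $x\in Z$ if
\begin{equation*}
{\rm tr}_2\nabla^2\psi(x)\le0
\end{equation*}
for every smooth $\psi$ such that $\psi|_Z$ has a local maximum at $x$. This notion is due to White \cite{W6}. By passing to strict maxima, one sees that the property of satisfying it at all points is preserved under local Hausdorff convergence.

We shall twice use the following observation.

\medskip
\noindent(T) \emph{Suppose that $x\in Z$, and that $Z\cap\bar B_r(x)$ is compact and lies within distance $r/10$ of a line through $x$. Then the maximum principle fails at some point of $Z\cap B_r(x)$.}

\medskip
Indeed, in coordinates centred at $x$ with the line as third axis, $\psi=y_1^2+y_2^2-\frac12y_3^2$ vanishes at $x$, is negative on $Z\cap\partial B_r(x)$ and has ${\rm tr}_2\nabla^2\psi=1$.

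Let $\cM\in\cL$ and let $U$ be an open ball. We call a union $G$ of components of $U\setminus K$ \emph{mean concave} if $Z=\bar G\cap U$ satisfies the maximum principle at all of its points with $\Theta=1$.

\begin{pro}\label{pro:remove}
If $G$ is mean concave, then $Z$ satisfies the maximum principle at all of its points.
\end{pro}

\noindent{\bf Proof.} Let $N$ be the closure in $U$ of the set of points where it fails, and suppose $N\ne\emptyset$. Points of $Z\setminus K$ are interior points of $Z$, and $\{\Theta\le1\}$ is open. Therefore $\Theta>1$ on $N$.

We first show that $N$ has no isolated point $p$. At such a point the maximum principle fails. So there are a ball $\bar B_r(p)\subset U$ meeting $N$ only in $p$ and a function $\psi$, with ${\rm tr}_2\nabla^2\psi>0$ on this ball, whose maximum over $Z\cap\bar B_r(p)$ is attained only at $p$. Since $p$ is a limit of other points of $Z$, for small $\epsilon>0$ the function $\psi+\epsilon\log|x-p|$ attains its maximum over $Z\cap\bar B_r(p)\setminus\{p\}$ at a point of $B_r(p)$. As ${\rm tr}_2\nabla^2\log|x|=0$, that point belongs to $N$, a contradiction.

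Now take $p$ and $\rho$ from Proposition \ref{pro:baire}(2), with $B_{2\rho}(p)\subset U$. For $q\in N\cap B_\rho(p)$ and $r\le\rho$, the complement in $B_r(q)$ of the closed tube of radius $r/100$ is connected and disjoint from $K$. It is therefore either contained in $G$ or disjoint from $Z$. Accordingly, $G$ fills more than $99\%$ or less than $1\%$ of $B_r(q)$. Volume depends continuously on the radius and the centre, so the same alternative holds for all $r\le\rho$ and all $q\in N$ near $p$.

Consider the first alternative. If $\psi|_Z$ has a local maximum at such a point $q$, then $\nabla\psi(q)=0$, since otherwise $Z$ would miss almost half of each small ball about $q$. If ${\rm tr}_2\nabla^2\psi(q)>0$, then in suitable coordinates the Hessian is positive on the cone $\{y_1^2\le y_2^2+y_3^2\}\setminus\{0\}$. Thus $Z$ misses this cone near $q$, which is again impossible. So the maximum principle holds at all points near $p$, contradicting $p\in N$.

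In the second alternative, choose $x\in G$ close to $p$, let $q$ be a nearest point of $N$ and put $l=|x-q|>0$. Then $Z\cap B_{2l}(q)$ lies within $l/50$ of a line, and hence within $l/25$ of the parallel line through $x$. By (T), the ball $B_{l/2}(x)$ meets $N$. This contradicts the choice of $q$.\qed

\begin{pro}\label{pro:volume}
There is a $\delta_0>0$ such that for every $\cM\in\cL$, every mean concave $G$ in $U=B_1(x)$ with $x\in\bar G$ has $V(G)\ge\delta_0$.
\end{pro}

\noindent{\bf Proof.} Otherwise there are $\cM_j$ and $G_j$, with $x=0$, such that $V(G_j)\to0$. We may assume that $\cM_j\to\cM$ and that $\bar G_j\cap U$ converges locally in the Hausdorff sense to a relatively closed set $Z\ni0$. By Proposition \ref{pro:remove}, $Z$ satisfies the maximum principle everywhere. In particular it has no isolated points.

Let $y\in Z$. If $\Theta(y)=0$, then by (L2) a fixed ball about $y$ lies in $G_j$ for large $j$. If $\Theta(y)=1$, then by (L3) one of the two sides of $K_j$ in such a ball lies in $G_j$. Both are incompatible with $V(G_j)\to0$. Hence $\Theta>1$ on $Z$. Proposition \ref{pro:baire}(2) with $N=Z\subset K$ now contradicts (T).\qed

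\section{A Sobolev inequality and its consequences}

In this section $n=2$. We denote the expression in brackets on the right of \eqref{eq:sob} by $\cE_t(\varphi)$, and write $\cE_t(\varphi,B)$ when both integrals are restricted to a ball $B$.

\begin{pro}\label{pro:local}
There are $\delta\in(0,1)$ and $\epsilon>0$ with the following property. Let $t\in[T/2,T)$, $r\le d$, and let $w:\bar\Omega_t\to[0,1]$ be Lipschitz with
\begin{equation*}
V(\{w=1\}\cap B_r(x))\ge\delta r^3.
\end{equation*}
If $r<d$, suppose also that $V(\{w>0\}\cap B_{2r}(x))\le\delta(2r)^3$. Then
\begin{equation*}
\cE_t(w,B_{2r}(x))\ge\epsilon r.
\end{equation*}
\end{pro}

\noindent{\bf Proof.} Fix $\delta<\min(1,\delta_0/8)$ and suppose that no $\epsilon$ works. Rescale a sequence of counterexamples so that $B_r(x)$ becomes $B_1=B_1(0)$. We obtain flows converging to some $\cM\in\cL$ and functions $w_j$ with
\begin{equation}\label{eq:small}
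\int_{\Omega^j_0\cap B_2}|\nabla w_j|^2\,dx+\int_{M^j_0\cap B_2}H_+w_j^2\,dS\to0.
\end{equation}
Extend $w_j$ by zero. By (L2) and the Poincar\'e inequality, a subsequence converges almost everywhere to a locally constant function $w$ on $B_2\setminus K$. Let $G=\{w=1\}$. Since $V(K)=0$, Fatou's lemma gives
\begin{equation*}
V(G\cap B_1)\ge\delta,\qquad V(G)\le\liminf V(\{w_j>0\}\cap B_2).
\end{equation*}

We claim that $G$ is mean concave in $B_2$. Let $y\in\bar G\cap B_2$ have $\Theta(y)=1$. Near $y$, the surfaces $M^j_0$ are graphs converging smoothly to $K$, and one side of $K$, say the lower one, lies in $G$. As $w_j$ vanishes outside $\bar\Omega^j_0$, the region $\Omega_0^j$ is the lower side of $M^j_0$ for large $j$, and the upper side of $K$ does not meet $G$. The trace inequality shows that $w_j-1\to0$ in $L^2$ on $M^j_0$ near $y$. Hence \eqref{eq:small} implies $H\le0$ on $K$ near $y$, with respect to the normal $\nu$ pointing out of $G$. If $\psi|_{\bar G}$ has a local maximum at $y$, then $\partial_\nu\psi\ge0$ and $\Delta_K\psi\le0$ there. Thus
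\begin{equation*}
{\rm tr}_2\nabla^2\psi\le{\rm tr}_{T_yK}\nabla^2\psi=\Delta_K\psi+H\partial_\nu\psi\le0,
\end{equation*}
which proves the claim.

We may assume that either all $r_j<d$ or all $r_j=d$. In the first case $V(G)\le8\delta<\delta_0$. This contradicts Proposition \ref{pro:volume}, applied in the unit ball about a point of $G\cap B_1$. In the second case $\Omega^j_0$ has diameter at most $1/2$, since $\Omega_t$ stays in the convex hull of $\Omega_0$. So $\bar G$ is a non-empty compact subset of $B_2$, and a maximum point of $|y|^2$ on it contradicts Proposition \ref{pro:remove}.\qed

\medskip
\noindent{\bf Proof of Theorem \ref{th:main}.} (1) For $t\le T/2$ the regions form a compact smooth family, and each of their components has a boundary point with $H>0$. So \eqref{eq:sob} follows from the usual Sobolev inequality and Rellich's theorem.

Let $t\ge T/2$ and, without loss of generality, $\varphi\ge0$. Define a measure by $e(B)=\cE_t(\varphi,B)$. Let $E=\cE_t(\varphi)$ be its total mass and let $e^*(x)=\sup_rr^{-3}e(B_r(x))$. For fixed $x\in\Omega_t$ and $r=2^{-i}d$, $i\ge0$, put
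\begin{equation*}
m(r)=\inf\left\{\lambda\ge0,\ V(\{\varphi>\lambda\}\cap B_r(x))\le\delta r^3\right\},
\end{equation*}
and put $m(2d)=0$. Then $m(r)\to\varphi(x)$ as $r\to0$. If $m(r)>m(2r)$, Proposition \ref{pro:local} applies to
\begin{equation*}
w=\min\left(1,\frac{(\varphi-m(2r))_+}{m(r)-m(2r)}\right).
\end{equation*}
In all cases we therefore have
\begin{equation*}
m(r)-m(2r)\le\left(\frac{e(B_{2r}(x))}{\epsilon r}\right)^{1/2}\le C\min\left(r\,e^*(x)^{1/2},\,r^{-1/2}E^{1/2}\right).
\end{equation*}
We sum over $i$ and split the sum where the two bounds agree, as in Hedberg's argument \cite{He}. This gives $\varphi(x)\le CE^{1/3}e^*(x)^{1/6}$. The weak type estimate for the maximal function now yields
\begin{equation}\label{eq:weak}
\lambda^6\,V(\{\varphi\ge\lambda\})\le C\,\cE_t(\varphi)^3\qquad\text{for all }\lambda>0.
\end{equation}

We conclude by Maz'ya's truncation method \cite{M}. The functions
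\begin{equation*}
\varphi_i=\min((\varphi-2^i)_+,2^i),\qquad i\in\mathbb Z,
\end{equation*}
satisfy $\sum\varphi_i^2\le\varphi^2$ and $\sum|\nabla\varphi_i|^2\le|\nabla\varphi|^2$ almost everywhere. Applying \eqref{eq:weak} to each of them, we find
\begin{equation*}
\int_{\Omega_t}\varphi^6\,dx\le C\sum_i2^{6i}\,V(\{\varphi_i\ge2^i\})\le C\sum_i\cE_t(\varphi_i)^3\le C\,\cE_t(\varphi)^3.
\end{equation*}

(2) For $u=\varphi^2$ of unit mass,
\begin{equation}\label{eq:Wphi}
\cW_\beta=\int_{\Omega_t}\left(4\tau|\nabla\varphi|^2-\varphi^2\log\varphi^2\right)dx+2\tau\int_{M_t}\beta\varphi^2\,dS-\tfrac32\log(4\pi\tau)-3.
\end{equation}
By Jensen's inequality and (1), $\int\varphi^2\log\varphi^2\le\frac12\log\int\varphi^6\le\frac32\log(C\cE_t(\varphi))$. With $z=\tau\cE_t(\varphi)$ we obtain $\cW_{H_+}\ge2z-\frac32\log(4\pi Cz)-3$, which is bounded below for $z>0$.

(3) Let $V_0=V(\Omega_t\cap B_{r/2}(x_0))$. Apply (1) to a cut-off function which equals $1$ on $B_{r/2}(x_0)$, vanishes outside $B_r(x_0)$ and has gradient at most $2/r$. This gives $V_0^{1/3}\le4Cc_1r^{-2}V_0$, which is the assertion.\qed

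\section{Volume ratios and multiplicities in all dimensions}

We use the following case of a theorem of White \cite{W5}. Suppose that smooth boundaries $\partial\Omega_j$, with locally uniformly bounded $\int|H|\,dS$, converge as varifolds to a hyperplane of multiplicity $Q$. Then a subsequence of $\Omega_j$ converges in $L^1_{\rm loc}$ to a half-space if $Q$ is odd, and to $\emptyset$ or $\rn$ if $Q$ is even.

For our rescaled flows, $\iint H^2\,dS\,ds$ is locally uniformly bounded up to $s=0$. So the hypothesis on $H$ holds at almost every time, along a subsequence depending on that time. In this section $\Omega_t$ may stand for either side of $M_t$.

\medskip
\noindent{\bf Proof of Theorem \ref{th:mult}.} Suppose that a blow-up limit is a hyperplane of positive even multiplicity. At a suitable time $s<0$ we obtain hypersurfaces $M^j$ with $\int_{M^j\cap B_2}|H|\,dS\le C$ and with area in $B_1$ bounded below, one of whose sides satisfies $V(\Omega^j\cap B_2)\to0$. By the Besicovitch maximal inequality and the area bounds, there are points $y_j\in M^j\cap B_1$ with
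\begin{equation*}
\int_{M^j\cap B_\rho(y_j)}|H|\,dS\le C\rho^n\qquad\text{for all }\rho\le1.
\end{equation*}
Fix $0<\delta<V(B_1)/2$ and let $\rho_j$ be the smallest radius for which $V(\Omega^j\cap B_{\rho_j}(y_j))=\delta\rho_j^{n+1}$. Then $\rho_j\to0$. For this ball, the quotient in \eqref{eq:c1} is at most $2^{n+1}(1+C\rho_j/\delta)$. The quotient is scale invariant and $\delta$ is arbitrary, so (V) fails for $c_1=2^{n+2}$.

Conversely, suppose that (V) fails for some $c_1$, along balls whose volume ratios tend to zero. For $t\le T/2$ a uniform interior ball condition gives (V), so the times may be assumed to lie in $[T/2,T)$. After rescaling these balls to $B_1$ we have
\begin{equation*}
V(\Omega^j_0\cap B_1)\to0,\qquad\int_{M^j_0\cap B_1}|H|\,dS\le c_1V(\Omega^j_0\cap B_{1/2}).
\end{equation*}
Fix a small $\delta>0$. For $y\in\Omega^j_0\cap B_{1/2}$ let $\rho(y)$ be the largest $\rho\le1/2$ with $V(\Omega^j_0\cap B_\rho(y))\ge\delta\rho^{n+1}$. These radii tend to zero uniformly as $j\to\infty$. Vitali's lemma gives disjoint balls $B_{2\rho_i}(y_i)\subset B_1$, where $\rho_i=\rho(y_i)$, such that $V(\Omega^j_0\cap B_{1/2})\le C\sum\rho_i^{n+1}$. On one of them
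\begin{equation*}
\rho_i^{1-n}\int_{M^j_0\cap B_{2\rho_i}(y_i)}|H|\,dS\le Cc_1\rho_i^2.
\end{equation*}
Rescaling this ball to $B_2$, we obtain a new sequence with
\begin{equation*}
V(\Omega^j_0\cap B_1)=\delta,\qquad V(\Omega^j_0\cap B_2)\le2^{n+1}\delta,\qquad\int_{M^j_0\cap B_2}|H|\,dS\to0.
\end{equation*}
By Allard's compactness theorem \cite{Al}, a subsequence of $M^j_0$ converges in $B_2$ to a stationary integral varifold. Its support meets $\bar B_1$ by the relative isoperimetric inequality. By the monotonicity formula, its mass in $B_{3/2}$ is at least a constant $c(n)>0$, which does not depend on $\delta$.

Letting $\delta\to0$ along a diagonal sequence, we arrange that $V(\Omega^j_0\cap B_2)\to0$ while $M^j_0$ converges in $B_2$ to a non-zero integral varifold. We blow up at a point where this varifold has a tangent plane $P$, and take a further diagonal sequence. Then
\begin{equation}\label{eq:vanish}
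V(\Omega^j_0\cap B_R)\to0\qquad\text{for every }R,
\end{equation}
and by (L2) the limit flow satisfies $K\supset P$.

Apply Proposition \ref{pro:baire}(1) with $N=P$. By (L4), a tangent flow at $p$ is non-zero, homothetically shrinking and invariant under all translations along $P$. It is therefore a static hyperplane of some multiplicity $Q\ge1$. It is the limit of another diagonal sequence, which can be chosen to retain \eqref{eq:vanish}. For $-1<s<0$,
\begin{equation*}
\left|V(\Omega^j_s\cap B_1)-V(\Omega^j_0\cap B_1)\right|\le\int_s^0\!\int_{M^j_{s'}\cap B_1}|H|\,dS\,ds'\le C|s|^{1/2}.
\end{equation*}
So for small $|s|$ no subsequence of $\Omega^j_s$ converges to a half-space with the origin on its boundary. Hence $Q$ is even.\qed

\section{Entropy formulas for curves}

Let $n=1$. We write $k=H$, and $s$ now denotes arclength in the direction $(-\nu_2,\nu_1)$. The entropy has a smooth minimizer \cite[Section 2]{E}; we do not use uniqueness. The estimates in the proof of \cite[Proposition 2.1]{E} bound $\sqrt u$ in $W^{1,2}$ for minimizers, locally uniformly in $t$. It follows that $\mu(t)$ is continuous.

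Fix a time $t_1>0$ and scale so that $2\tau=1$ at that time. Let $f$ be a minimizer on $\Omega=\Omega_{t_1}$ and put $M=\partial\Omega$. We subtract the constant $\mu(t_1)$ from $f$ \emph{without changing $u$}. The Euler--Lagrange equation \cite[Proposition 2.4]{E} then reads
\begin{equation}\label{eq:EL}
\Delta f=\tfrac12|\nabla f|^2+2-f\quad\text{in }\Omega,\qquad\partial_\nu f=k\quad\text{on }M.
\end{equation}

Extend $u$ smoothly beyond $\bar\Omega$, keep it independent of time, and normalise it on each $\Omega_t$. Let $D$ be the derivative of $\cW_H$ along this family at $t_1$. The family gives an upper bound for $\mu(t)$ with equality at $t_1$. Hence, before scaling,
\begin{equation}\label{eq:dini}
\liminf_{t\nearrow t_1}\frac{\mu(t_1)-\mu(t)}{t_1-t}\ge\frac D{2(a-t_1)}.
\end{equation}
By continuity, $\mu$ is non-decreasing on any interval on which $D\ge0$, and strictly increasing if $D>0$.

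\begin{pro}\label{pro:formulas}
Put $S=\nabla^2f-{\rm Id}$, let $S^\circ$ be its trace-free part and write $f_i=\partial f/\partial x_i$. In any Cartesian coordinates,
\begin{equation}\label{eq:A}
\begin{split}
D={}&\int_\Omega\left(S_{11}^2+S_{12}^2+1-f_2^2\right)u\,dx\\
&+\int_M\left(\tfrac12k^2+\tfrac12f_2^2-(f+2)\nu_1^2\right)ku\,ds
\end{split}
\end{equation}
and
\begin{equation}\label{eq:B}
\begin{split}
2D+4={}&\int_\Omega\left(|S^\circ|^2+\tfrac18(|\nabla f|^2-4)^2+\tfrac32f^2\right)u\,dx\\
&+\int_M\left(k^2+\tfrac12|\nabla f|^2\right)ku\,ds.
\end{split}
\end{equation}
With $g=f-|x|^2/2$, $h=x\cdot\nu$ and $v=k-h$ we also have
\begin{equation}\label{eq:C}
\begin{split}
2D={}&\int_\Omega\left(|\nabla^2g|^2-|\nabla g|^2+g^2+\tfrac12g|\nabla g|^2\right)u\,dx\\
&+\int_M(k+h)\left(\tfrac12g_s^2+\tfrac12v^2+kv\right)u\,ds.
\end{split}
\end{equation}
\end{pro}

\noindent{\bf Proof.} We omit $dx$ and $ds$, and repeatedly use $\int_M\xi_su=\int_M\xi f_su$.

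The change of $\tau$ contributes $2-\int_\Omega|\nabla f|^2u-2\int_Mku$ to $D$. Under the flow, $\partial_t(k\,ds)=k_{ss}\,ds$, and the boundary values of $u$ change at the rate $k^2u$. Dividing $u$ by its mass $m$ replaces $\cW_H$ by $\cW_H/m+\log m$, and $m'=-\int_Mku$. So the motion of the boundary contributes
\begin{equation*}
\int_M\left(k_{ss}+k^3-k(\tfrac12|\nabla f|^2+f-1)\right)u.
\end{equation*}
Since $|\nabla f|^2=k^2+f_s^2$ on $M$, we obtain
\begin{equation}\label{eq:D0}
D=2-\int_\Omega|\nabla f|^2u+\int_M\left(k_sf_s+\tfrac12k^3-\tfrac12kf_s^2-k(f+1)\right)u.
\end{equation}

Put $\omega={\rm tr}\,S=\frac12|\nabla f|^2-f$. Differentiating \eqref{eq:EL} gives $\dv(uS)=0$. Together with $\partial_\nu f_1=\nu_1\Delta f-(f_2)_s$ this yields
\begin{equation*}
\int_\Omega(S_{11}^2+S_{12}^2)u=1-\int_\Omega f_1^2u+\int_Mf_1\left(\omega\nu_1-(f_2)_s\right)u.
\end{equation*}
On $M$ we have $f_1=k\nu_1-f_s\nu_2$ and $f_2=k\nu_2+f_s\nu_1$. Hence
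\begin{gather*}
|\nabla f|^2\nu_1-f_2f_s=kf_1,\\
2f_1(f_2)_s=(f_1f_2)_s+k|\nabla f|^2+kf_{ss}-k_sf_s.
\end{gather*}
From $ff_su=-((1+f)u)_s$ we also get $-\int_Mff_1\nu_1u=\int_M(1-(f+2)\nu_2^2)ku$. Substituting these identities, we arrive at
\begin{equation*}
\begin{split}
\int_\Omega(S_{11}^2+S_{12}^2)u={}&1-\int_\Omega f_1^2u+\int_Mk_sf_su\\
&+\int_M\left(\tfrac12f_1^2-\tfrac12k^2-f_s^2+1-(f+2)\nu_2^2\right)ku.
\end{split}
\end{equation*}
Subtracting this from \eqref{eq:D0} proves \eqref{eq:A}.

Adding \eqref{eq:A} to the same formula with the axes interchanged gives
\begin{equation}\label{eq:sum}
2D=\int_\Omega\left(|S|^2+2-|\nabla f|^2\right)u+\int_M\left(k^2+\omega-2\right)ku.
\end{equation}
By \eqref{eq:EL}, every $C^1$ function $\xi$ satisfies
\begin{equation}\label{eq:flux}
\int_M\xi ku=\int_\Omega\left(\nabla\xi\cdot\nabla f+\xi\,(2-f-\tfrac12|\nabla f|^2)\right)u.
\end{equation}
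For $\xi=f+2$ the right hand side is $\int_\Omega(4-f^2-\frac12f|\nabla f|^2)u$. Inserting this and $|S|^2=|S^\circ|^2+\frac12\omega^2$ into \eqref{eq:sum} proves \eqref{eq:B}.

Finally, let $\eta=x\cdot x_s$, so that $h_s=k\eta$ and $\eta_s=1-kh$. On $M$,
\begin{equation}\label{eq:Sbd}
S(x_s,\nu)=k_s-kf_s,\qquad S(\nu,\nu)=\omega+1-f_{ss}-k^2.
\end{equation}
Testing $\dv(uS)=0$ with the position vector therefore gives
\begin{equation*}
\int_\Omega\omega u=\int_M\left(h(\omega+1-f_{ss})-k\right)u.
\end{equation*}
Since also $\int_\Omega\omega u=\int_\Omega|\nabla f|^2u+\int_Mku-2$, formula \eqref{eq:sum} becomes
\begin{equation*}
2D=\int_\Omega|S|^2u+\int_M\left(v\omega+k^3+h(f_{ss}-1)\right)u.
\end{equation*}
On $M$ we have $\omega=hv+\eta g_s+\frac12(v^2+g_s^2)-g$ and $f_{ss}-1=g_{ss}-kh$, and
\begin{equation*}
\int_Mhg_{ss}u=\int_M(hg_s^2-v\eta g_s)u.
\end{equation*}
So the boundary integral equals the one in \eqref{eq:C} minus $\int_Mvgu$. As $S=\nabla^2g$ and
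\begin{equation*}
\int_Mvgu=\int_\Omega\dv(gu\nabla g)=\int_\Omega\left(|\nabla g|^2-g^2-\tfrac12g|\nabla g|^2\right)u,
\end{equation*}
formula \eqref{eq:C} follows.\qed

\medskip
\noindent{\bf Proof of Theorem \ref{th:curves}(1).} Choose coordinates in which a diameter of the convex region $\Omega$ has endpoints $(\pm R,0)$, and let $b=\max_M|x_2|$. Then $b\le2R$, and $Rb\le V(\Omega)\le2R\cdot{\rm width}(\Omega)$. Consequently
\begin{equation}\label{eq:b}
b^2\le2V(\Omega),\qquad b\le2\,{\rm width}(\Omega).
\end{equation}
We claim that $D\ge1-Cb^{1/6}$ for $b\le1$. Here and below $C$ denotes absolute constants.

We may assume $D\le1$. All terms on the right of \eqref{eq:B} are non-negative. Using also \eqref{eq:EL}, and \eqref{eq:flux} with $\xi=1$, we obtain
\begin{equation}\label{eq:apriori}
\int_\Omega\left(|\nabla^2f|^2+|\nabla f|^4+f^2\right)u+\int_M\left(1+k^2+|\nabla f|^2\right)ku\le C.
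\end{equation}
Take $\xi=x_2f_2$ in \eqref{eq:flux}. Every term other than $\int_\Omega f_2^2u$ contains the factor $x_2$, so \eqref{eq:apriori} gives
\begin{equation}\label{eq:f2}
\int_\Omega f_2^2u\le Cb.
\end{equation}

By convexity, $x_2\nu_2\ge0$ and $x\cdot\nu\ge R|\nu_1|$ on $M$. The vector field $Y=(0,x_2)+bx/R$ thus satisfies $Y\cdot\nu\ge|x_2|$, $|Y|\le Cb$ and $\dv Y\le5$. Since $(x_2\nu_1u)_s=(\nu_1^2-x_2f_2)u$, we find
\begin{equation*}
\int_M\nu_1^2u=\int_Mx_2f_2u\le\int_\Omega\dv\left(|f_2|uY\right)\le Cb^{1/2}
\end{equation*}
by \eqref{eq:apriori} and \eqref{eq:f2}. H\"older's inequality then gives
\begin{equation*}
\int_M\nu_1^2ku\le\left(\int_Mk^3u\right)^{1/3}\left(\int_M|\nu_1|^3u\right)^{2/3}\le Cb^{1/3}.
\end{equation*}
Moreover, \eqref{eq:flux} with $\xi=f_+^2$ shows that $\int_Mf_+^2ku\le2\int_\Omega(|f||\nabla f|^2+f^2)u\le C$. Hence $\int_M(f+2)\nu_1^2ku\le Cb^{1/6}$ by the Cauchy--Schwarz inequality. The claim now follows from \eqref{eq:A} and \eqref{eq:f2}.

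Thus $D\ge1/2$ when $b$ is small. By \eqref{eq:b}, this is the case if the width or the area of the rescaled region is small. That area is $\pi(T-t)/(a-t)$, which is at most $\pi/C_0$ when $a\ge C_0T$.\qed

\medskip
\noindent{\bf Proof of Theorem \ref{th:curves}(2).} By the theorems of Grayson \cite{G} and of Gage and Hamilton \cite{GH}, the curve becomes convex and shrinks smoothly to a round point. For $a>T$ we may therefore apply (1). For $a=T$, the rescaled regions have area $\pi$ and converge smoothly to the unit disc. We show that eventually $D\ge0$.

On the unit disc, any solution of \eqref{eq:EL} has $\partial_\nu g=0$. So $\dv(uS)=0$ and \eqref{eq:Sbd} give
\begin{equation*}
\int_\Omega|\nabla^2g|^2u=\int_MS(\nabla g,\nu)u=-\int_Mg_s^2u.
\end{equation*}
Hence $g$ is constant, and $g=0$ by \eqref{eq:EL}. By the $W^{1,2}$ bound and elliptic regularity, minimizers on the rescaled regions subconverge to minimizers on the disc. Therefore $g\to0$ in $C^2$. This remains true after we move the origin, by $o(1)$, so that $\int_\Omega u\nabla g=0$.

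The first non-zero Neumann eigenvalue of the unit disc exceeds $2$, and $\min u/\max u\to e^{-1/2}$. Thus eventually $\int_\Omega|\nabla^2g|^2u\ge\frac65\int_\Omega|\nabla g|^2u$, and the interior integral in \eqref{eq:C} is non-negative.

For the boundary integral, write $h=1+\psi$ as a function of the normal angle, and let $\|\cdot\|$ be the $L^2$ norm on $M$. Then $1/k=1+\psi+\psi''$, so
\begin{equation*}
v=-(\psi''+2\psi)+O(|\psi+\psi''|^2).
\end{equation*}
As $|m^2-2|\ge1$ for all integers $m$, Fourier expansion gives
\begin{equation*}
\|\psi\|\le(1+o(1))\|v\|,\qquad\|\psi'\|\le C\|v\|.
\end{equation*}
Let $\hat g$ be $g$ minus its mean over $M$. Wirtinger's inequality gives $\|\hat g\|\le(1+o(1))\|g_s\|$. Since $|x|^2=h^2+\psi'^2$ on $M$, there is a constant $u_0>0$ with $u=u_0(1+o(1))$ on $M$ and
\begin{equation*}
k(k+h)u/u_0=2+2\psi+3v-2\hat g+o(1)\left(|\psi|+|\psi'|+|v|+|\hat g|\right).
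\end{equation*}
The constant term does not contribute to \eqref{eq:C}, because $\int_Mv=2\pi-2V(\Omega)=0$. The boundary integral is therefore at least
\begin{equation*}
u_0\left(\|g_s\|^2+2\|v\|^2-2\|g_s\|\,\|v\|-o(1)(\|g_s\|^2+\|v\|^2)\right),
\end{equation*}
which is eventually non-negative.\qed

\section*{Appendix A. The negative part of the mean curvature}

\noindent{\bf Proposition.} \emph{There is a flow with $n=2$ such that for all $\epsilon>0$ and $\tau>0$,}
\begin{equation*}
\inf_{t<T}\mu_{H_+-\epsilon H_-}(\Omega_t,\tau)=-\infty.
\end{equation*}

\noindent{\bf Proof.} Let $\Omega_0$ be a large ball with a mean convex solid torus removed, so that the torus becomes singular first, at time $T$. Its tangent flows at a singular point $x_0$ are spheres or cylinders of multiplicity one \cite{W3}. A sphere is impossible, since the torus is connected and has genus one. So for some $t_j\nearrow T$, the regions $(T-t_j)^{-1/2}(\Omega_{t_j}-x_0)$ converge smoothly on compact sets to
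\begin{equation*}
\Omega'=\{x_1^2+x_2^2>2\},
\end{equation*}
after a rotation. On $\partial\Omega'$ we have $H=-1/\sqrt2$.

A logarithmic cut-off function $\chi(x_1,x_2)$ which equals $1$ on the disc of radius $2$ can be chosen with arbitrarily small Dirichlet integral. Multiplying it by a sufficiently slowly varying cut-off function of $x_3$, we obtain a compactly supported $\varphi$ with
\begin{equation*}
4\int_{\Omega'}|\nabla\varphi|^2\,dx-2\epsilon\int_{\partial\Omega'}H_-\varphi^2\,dS<0.
\end{equation*}
We scale $\varphi$ back to $\Omega_{t_j}$, normalise it and insert it into \eqref{eq:Wphi}. For some $c>0$ this gives
\begin{equation*}
\mu_{H_+-\epsilon H_-}(\Omega_{t_j},\tau)\le-\frac{c\,\tau}{T-t_j}+O\left(|\log(T-t_j)|\right),
\end{equation*}
which tends to $-\infty$.\qed

\end{document}
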